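# The primitives of the noncommutative symmetric functions as a Lie ring

Claude

*Autonomous unpublished manuscript*

**Abstract**. Hazewinkel constructed, by recursion, a basis of the Abelian group of primitives of *NSymm*. Here a basis is given in closed form. The same formula works for every graded cocommutative Hopf algebra over the integers that is free as an algebra and has a polynomial dual. For all these Hopf algebras the integral homology of the Lie ring of primitives is determined completely. The Lie ring Prim(*NSymm*) is characterized by a divided power universal property, and a minimal presentation is given at each prime. Finally, the strong Ditters conjecture is shown to fail in weight 10.

**MSCS**: 16T05, 05E05, 17B01, 17B56

**Key words and key phrases**: noncommutative symmetric functions, quasisymmetric functions, primitive, curve, Lyndon word, Dynkin operator, Lie ring homology, Cartier isomorphism, Ditters conjecture.

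## 1. Introduction

The Hopf algebra of noncommutative symmetric functions is

$$NSymm=\mathbf Z\langle Z_1,Z_2,\dots\rangle,\qquad \mu(Z_n)=\sum_{i+j=n}Z_i\otimes Z_j,\qquad Z_0=1,\quad \mathrm{wt}(Z_n)=n .$$

Its graded dual is *QSymm*. The Newton primitives $P_n$ are defined by

$$nZ_n=\sum_{k=1}^n Z_{n-k}P_k. \tag{1.1}$$

Over $\mathbf Q$ they freely generate the Lie algebra of primitives. Over $\mathbf Z$ they generate only a small part of it.

For a word $\alpha=[a_1,\dots,a_m]$ put $Z_\alpha=Z_{a_1}\cdots Z_{a_m}$ and $g(\alpha)=\gcd(a_1,\dots,a_m)$. A nonempty word is *Lyndon* if all its proper tails are lexicographically larger than the word itself. The main theorem of [8] gives a $\mathbf Z$-basis of Prim(*NSymm*) indexed by Lyndon words. That basis comes from two nested recursions, and the theorem concerns the additive group only. About the bracket it is remarked in [8] that Prim(*NSymm*) is not free but resembles a divided power Lie algebra, a notion that is left undefined. The present paper removes the recursions, extends the theorem to a large class of Hopf algebras, and describes the Lie ring.

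Let $\iota$ be the antipode. The *Dynkin operator* of *NSymm* is

$$D(u)=\sum \mathrm{wt}(u_{(2)})\,\iota(u_{(1)})\,u_{(2)} .$$

With $Z(t)=\sum Z_nt^n$, the element $D(Z_\alpha)$ is the coefficient of $t_1^{a_1}\cdots t_m^{a_m}$ in

$$\big(Z(t_1)\cdots Z(t_m)\big)^{-1}\,t_1Z'(t_1)\,Z(t_2)\cdots Z(t_m).$$

A Lyndon word $\alpha$ has a standard bracketing, obtained by repeatedly splitting off the smallest proper tail. Put these brackets on distinct variables $x_1,\dots,x_m$ and expand:

$$\Pi_\alpha=\sum_{\sigma\in S_m}\varepsilon_\sigma\,x_{\sigma(1)}\cdots x_{\sigma(m)},\qquad \varepsilon_\sigma\in\{0,1,-1\}. \tag{1.2}$$

Choose integers $b_i$ with $\sum b_ia_i=g(\alpha)$, using the same ones for $\alpha$ and for all $r\alpha=[ra_1,\dots,ra_m]$. Define

$$B_\alpha=\sum_\sigma \varepsilon_\sigma\, b_{\sigma(1)}\,D(Z_{a_{\sigma(1)}}\cdots Z_{a_{\sigma(m)}}). \tag{1.3}$$

For instance, one can take $B_{[n]}=P_n$, $B_{[2,4]}=D(Z_2Z_4)$ and $B_{[2,3]}=-D(Z_2Z_3+Z_3Z_2)$.

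**Theorem A**. The $B_\alpha$, $\alpha$ Lyndon, are a $\mathbf Z$-basis of Prim(*NSymm*). In particular $\mathrm{Prim}(NSymm)=D(NSymm)$.

This is a special case of Theorem 3.3, which gives such a basis for every *free cofree* Hopf algebra, that is, one that is free as an algebra and has a polynomial dual. Among the free ones, these are exactly the Hopf algebras in which all homogeneous primitives extend to isobaric curves, as was shown for *NSymm* in [8]. Without cofreeness the formula can fail (Example 3.7).

Theorem A gives a meaning to the divided power Lie algebra. Let $\pi_1,\pi_2,\dots$ be elements of a torsion free Lie ring $\mathfrak g$. Define operators on $\mathfrak g\otimes\mathbf Q$ by

$$\delta_0=\mathrm{id},\qquad n\,\delta_n(x)=\sum_{k=1}^n[\delta_{n-k}(x),\pi_k].$$

Call the sequence *integrable* if all $\delta_n$ preserve $\mathfrak g$. If only $\pi_1$ is nonzero, this says that the derivation $[-,\pi_1]$ has divided powers.

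**Theorem B**. The sequence $(P_n)$ is integrable in Prim(*NSymm*). For every integrable sequence $(\pi_n)$ in a torsion free Lie ring $\mathfrak g$ there is exactly one Lie morphism $\mathrm{Prim}(NSymm)\to\mathfrak g$ with $P_n\mapsto\pi_n$.

The failure of freeness is measured by homology. Let $H$ be free cofree, let $\gamma(t)$ count its free generators by weight, and define $\beta_n$ by $1-\gamma(t)=\prod_n(1-t^n)^{\beta_n}$. Put

$$\Phi(y,t)=\prod_n(1+yt^n)^{\beta_n},\qquad E_q(y,t)=\Phi(y,t^q)\Big(1+y\,\frac{\gamma(t)-\gamma(t^q)}{1-\gamma(t^q)}\Big). \tag{1.4}$$

Write $\mathrm H_i(L)_N$ for the weight $N$ part of the $i$-th homology group of the Chevalley–Eilenberg complex of $L=\mathrm{Prim}(H)$.

**Theorem C**. The ranks of the groups $\mathrm H_i(L)_N$ have generating function $1+y\gamma(t)$. For a prime power $q=p^s>1$, let $\tau_q(i,N)$ be the number of summands $\mathbf Z/p^e$ with $e\ge s$ in $\mathrm H_i(L)_N$. Then

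$$1+y\gamma(t)+(1+y)\sum_{i,N}\tau_q(i,N)\,y^it^N=E_q(y,t).$$

The Poincaré series of the homology of the $\mathbf F_p$-Lie algebra $L/pL$ is $E_p(y,t)$.

So all these groups are known, and they depend only on the ranks of the $H_n$. For *NSymm* the fraction in (1.4) is $(t+\dots+t^{q-1})/(1-2t^q)$. Hence, for $\mathrm H_1(L)=L/[L,L]$,

$$1+\tau_q(1,N)=\begin{cases}\beta_{N/q}&\text{if } q\mid N,\\ 2^{\lfloor N/q\rfloor}&\text{otherwise.}\end{cases}$$

The maximum of these numbers over the primes $q$ is the least possible number of Lie ring generators of weight $N$. For odd $N$ it is $2^{(N-1)/2}$. The first values are as follows.

| $N$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Generators needed | 1 | 1 | 2 | 2 | 4 | 2 |
| Orders of the torsion summands of $\mathrm H_1(L)_N$ | none | none | 2 | 3 | 2, 2, 4, 3 | 4, 5 |

Theorem 5.2 gives, over each $\mathbf Z_{(p)}$, a presentation of Prim(*NSymm*) with the least possible numbers of generators and relations.

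There remains the natural candidate for a basis without choices. A Lyndon word is *elementary* if $g(\alpha)=1$. The strong Ditters conjecture asserts that the concatenation powers of the elementary Lyndon words are free polynomial generators of *QSymm*. Equivalently, Prim(*NSymm*) would have a basis dual to these words. The proof proposed in [3] is known to be flawed. The conjecture is listed as open (as of 2001) in [4], and I know of no later resolution.

**Theorem D**. The strong Ditters conjecture is false. These words fail to generate $QSymm\otimes\mathbf F_3$ in weight 10.

**Acknowledgements**. The closest earlier work is [8], where the recursive description is credited in essence to Shay, and its main tool to Shay and Ditters. The wll-ordering and the leading terms $g(\alpha)Z_\alpha$ used below come from [8]. That *QSymm* is polynomial was proved in [7], and valid explicit generators are in [9].

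The criterion for cofreeness by means of Borel's theorem is due to Baker and Richter [1], and to Kuhn [11] for general quasi-shuffle algebras over fields. In [1] the divided power question is discussed in positive characteristic, in terms of restricted Lie algebras. The generators in Lemma 2.5 are modelled on the noncommutative Witt vectors of [6] and [11].

The convolution form of $D$ goes back to von Waldenfels; see [12, 14]. That $D$ maps onto the primitives in characteristic zero is classical. The Appendix contains known material: the décalage construction of Deligne and Berthelot–Ogus [2], and the iterated Cartier isomorphism as in Franjou [5]. To my knowledge Theorems A–D, 3.3 and 5.2 are new.

## 2. Cofreeness, curves, and Newton systems

2.1. *Conventions.* Throughout, $H$ is a connected graded cocommutative Hopf algebra over $\mathbf Z$, with each $H_n$ free of finite rank. The grading carries no signs. Write $I$ for the augmentation ideal, $QH=I/I^2$, $L=\mathrm{Prim}(H)$, and $O=H^*$ for the graded dual. Thus $L=(QO)^*$. Call $H$ *free* if it is a free associative algebra on homogeneous generators, and *cofree* if $O$ is a polynomial ring on homogeneous generators.

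A *curve* is a sequence $c(0)=1,c(1),\dots$ with $\mu(c(n))=\sum_{i+j=n}c(i)\otimes c(j)$. Equivalently, $\varphi\mapsto\sum\langle c(n),\varphi\rangle t^n$ is a ring morphism on $O$ with constant term the counit. The curve is *isobaric* if $c(n)$ is homogeneous of weight $n\,\mathrm{wt}(c(1))$. Substituting $c(i)$ for $Z_i$ in $P_n$ gives a primitive $P_n(c)\equiv nc(n) \bmod I^2$.

For a prime $p$, let $V$ be the transpose of the $p$-th power map of $O/p$. It is an algebra endomorphism of $H/p$ that divides weights by $p$. For a curve, $Vc(n)=c(n/p)$. Terms with a nonintegral index are always read as zero.

2.2. **Proposition**. The following are equivalent.

(i) $H$ is cofree.

(ii) Every homogeneous primitive is the term $c(1)$ of an isobaric curve.

(iii) $V$ is surjective for every prime $p$.

Proof. Assume (i). For a homogeneous primitive $x$, send each polynomial generator $\xi$ to $\langle x,\xi\rangle t$. This ring morphism is a curve as in (ii). Also $O/p$ is reduced, which is (iii).

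Assume (ii), and take curves $c_i$ over a homogeneous basis of $L$. The ordered product of the series $\sum_n c_i(n)t_i^n$ defines a graded ring morphism $O\to\mathbf Z[t_1,t_2,\dots]$. On indecomposables it is the surjection $QO\to L^*$, so it is surjective. Since $O\otimes\mathbf Q$ is polynomial, the two sides have the same ranks. This gives (i).

Assume (iii). By Borel's theorem [13, Theorem 7.11], applied with all weights doubled, $O/p$ is a tensor product of polynomial and truncated polynomial algebras. It is reduced, hence polynomial. So $O\otimes k$ is polynomial for every prime field $k$, and the number of generators of each weight is determined by the ranks of $O$. Thus $\dim(QO_n\otimes k)$ does not depend on $k$, and $QO$ is a free Abelian group. Lifts of a homogeneous basis of $QO$ generate $O$. By comparison of ranks they are algebraically independent. ∎

2.3. *Examples.* Let $C$ be a connected graded cocommutative coalgebra, free of finite rank in each weight. The tensor algebra $T(C)$ on its positive part is a free Hopf algebra. On $C/p$ the map $V$ is the transpose of the $p$-th power map of $C^*/p$. So $T(C)$ is cofree exactly when $C^*/p$ is reduced for all $p$.

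The ring $C^*=\mathbf Z[x]$ gives *NSymm*, and $\mathbf Z[x,y]/(xy)$ gives the Hopf algebra *2NSymm* of [8]. All polynomial rings, Stanley–Reisner rings, and rings of submonoids of $(\mathbf N\cup\{0\})^r$ qualify as well.

2.4. *Derivations.* There are commuting left and right actions of $H$ on $O$:

$$\langle v,u\cdot\varphi\rangle=\langle vu,\varphi\rangle,\qquad \langle v,\varphi\cdot u\rangle=\langle uv,\varphi\rangle .$$

Primitives act as derivations. Let $H$ be cofree, and let $x$ run through a homogeneous basis of $L$. The two $O$-linear maps $\Omega^1_O\to O\otimes L^*$ given by

$$d\varphi\mapsto\sum_x (x\cdot\varphi)\otimes x^*,\qquad d\varphi\mapsto\sum_x(\varphi\cdot x)\otimes x^*$$

are isomorphisms. Indeed, they are graded maps between free $O$-modules, and modulo the augmentation ideal both become the isomorphism $QO\to L^*$.

2.5. **Lemma**. Let $H$ be free cofree and $p$ a prime. There are a set $W$ of homogeneous primitives and isobaric curves $c_w$ with $c_w(1)=w$ such that the $c_w(p^j)$, for $w\in W$ and $j\ge0$, freely generate $H\otimes\mathbf Z_{(p)}$.

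Proof. Work modulo $p$. The annihilator of $LH$ consists of the $\varphi$ with $\varphi\cdot x=0$ for all $x\in L$. By 2.4 these are the $\varphi$ with $d\varphi=0$, that is, the $p$-th powers. Hence $\ker V=LH$.

Take a homogeneous element in the kernel of $V$ on $QH/p$ and lift it to $u\in I$. Then $Vu\in I^2=V(I^2)$, so the lift can be chosen with $Vu=0$. Then $u\in LH$, and $u$ is congruent to an element of $L$ modulo $I^2$. So there is a set $W\subset L$ of homogeneous elements that maps to a basis of this kernel. Choose the $c_w$ by Proposition 2.2.

We have $Vc_w(p^j)=c_w(p^{j-1})$. By induction on weight, the $c_w(p^j)$ are a basis of $QH/p$: those with $j=0$ are a basis of the kernel of $V$, and the others map to a basis of its image. By Nakayama's lemma they generate $H\otimes\mathbf Z_{(p)}$. By comparison of ranks they do so freely. ∎

With $W(t)=\sum_w t^{\mathrm{wt}(w)}$, it follows that

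$$\gamma(t)=\sum_{j\ge0}W(t^{p^j}). \tag{2.6}$$

2.7. *Newton systems.* Let $R$ be $\mathbf Z$ or $\mathbf Z_{(p)}$. A *Newton system* for $H\otimes R$ consists of

- homogeneous free generators $Z_a$, indexed by a totally ordered alphabet,
- positive integers $g_a$,
- homogeneous primitives $P_a\equiv g_aZ_a \bmod I^2$,

such that for every prime power $q$ that is not a unit of $R$

$$\sum_{a:\ q\mid g_a}t^{\mathrm{wt}(Z_a)}=\gamma(t^q). \tag{2.8}$$

For *NSymm*, the triples $(Z_n,n,P_n)$ are a Newton system over $\mathbf Z$. For any free cofree $H$, the triples

$$\big(c_w(p^j),\ p^j,\ P_{p^j}(c_w)\big) \tag{2.9}$$

are a Newton system over $\mathbf Z_{(p)}$, by Lemma 2.5 and (2.6).

## 3. The primitives of a free cofree Hopf algebra

Fix a Newton system. For a word $\alpha=[a_1,\dots,a_m]$ in its alphabet, put $g(\alpha)=\gcd(g_{a_1},\dots,g_{a_m})$. Order the monomials by weight, then length, then lexicographically; this is the wll-ordering. The *leading term* of an element is its smallest term. Leading terms multiply.

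Two standard facts about Lyndon words will be used [14, Chapter 5].

- Every word is uniquely a lexicographically nonincreasing concatenation of Lyndon words.
- For Lyndon $\alpha$, the polynomial $\Pi_\alpha(Z_{a_1},\dots,Z_{a_m})$ has leading term $Z_\alpha$.

The right adjoint action is $x\triangleleft u=\sum\iota(u_{(1)})xu_{(2)}$. Because $H$ is cocommutative, it is a coalgebra morphism $H\otimes H\to H$. Since $1\triangleleft u$ is the counit of $u$, it follows that $L\triangleleft H\subset L$. For primitive $u$ we have $x\triangleleft u=[x,u]$.

For Lyndon $\alpha$, choose integers $b_i$ with $\sum b_ig_{a_i}=g(\alpha)$. With $\varepsilon_\sigma$ as in (1.2), define the primitive

$$B_\alpha=\sum_\sigma\varepsilon_\sigma\,b_{\sigma(1)}\;P_{a_{\sigma(1)}}\triangleleft\big(Z_{a_{\sigma(2)}}\cdots Z_{a_{\sigma(m)}}\big). \tag{3.1}$$

3.2. **Lemma**. $B_\alpha\equiv g(\alpha)\,\Pi_\alpha(Z_{a_1},\dots,Z_{a_m}) \bmod I^{m+1}$. In particular the leading term of $B_\alpha$ is $g(\alpha)Z_\alpha$.

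Proof. We have $\mu(Z_a)-Z_a\otimes1-1\otimes Z_a\in I\otimes I$ and $\iota(Z_a)\equiv-Z_a \bmod I^2$. So $x\triangleleft Z_a\equiv[x,Z_a] \bmod I^{k+2}$ for $x\in I^k$. Hence, for any letters,

$$P_{a_1}\triangleleft(Z_{a_2}\cdots Z_{a_m})\equiv g_{a_1}[\cdots[Z_{a_1},Z_{a_2}],\dots,Z_{a_m}]\mod I^{m+1}.$$

Fix $i$. By the Jacobi identity, the multilinear Lie polynomials are spanned by the brackets $[\cdots[x_{\sigma(1)},x_{\sigma(2)}],\dots,x_{\sigma(m)}]$ with $\sigma(1)=i$. Such a bracket contains just one monomial that starts with $x_i$, namely $x_{\sigma(1)}\cdots x_{\sigma(m)}$. Therefore

$$\Pi_\alpha=\sum_{\sigma(1)=i}\varepsilon_\sigma[\cdots[x_{\sigma(1)},x_{\sigma(2)}],\dots,x_{\sigma(m)}].$$

So the terms of (3.1) with $\sigma(1)=i$ contribute $b_ig_{a_i}\Pi_\alpha$. Now sum over $i$. ∎

3.3. **Theorem**. Let $H$ be free cofree. Then $H$ has a Newton system over $\mathbf Z$. For every Newton system over $R=\mathbf Z$ or $\mathbf Z_{(p)}$, the $B_\alpha$ are an $R$-basis of $L\otimes R$. So is any other family of homogeneous primitives with the leading terms $g(\alpha)Z_\alpha$, $\alpha$ Lyndon.

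Proof. A Newton system over $\mathbf Z$ is one over each $\mathbf Z_{(p)}$. For the statements on bases we may therefore take $R=\mathbf Z_{(p)}$. Let $\nu$ be its valuation, and put $h(t)=1/(1-\gamma(t))$, the Hilbert series of $H$.

Since $O$ is polynomial, $L_n$ has rank $\beta_n$. By unique factorization, $\beta_n$ is also the number of Lyndon words of weight $n$. By Lemma 3.2 the $B_\alpha$ are therefore a basis over $\mathbf Q$, and every nonzero homogeneous primitive has a Lyndon leading word.

For each Lyndon $\alpha$, choose a homogeneous $x_\alpha\in L\otimes R$ with leading term $d_\alpha Z_\alpha$ and with $\nu(d_\alpha)$ minimal. Repeated subtraction shows that any such choice is a basis. We have $\nu(d_\alpha)\le\nu(g(\alpha))$, and it is enough to prove equality. This is done by computing one determinant in two ways.

Let $f$ be a finitely supported function from the Lyndon words to $\mathbf N\cup\{0\}$. Put

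$$x^f=\prod x_\alpha^{f(\alpha)},\qquad |f|=\sum f(\alpha),\qquad f!=\prod f(\alpha)!,$$

with the first product in lexicographically decreasing order. Let $\Delta_N$ be the determinant of the $x^f$ of weight $N$ with respect to an $R$-basis of $H_N\otimes R$.

The leading words of these $x^f$ run once through all words of weight $N$. So, summing over the $f$ of weight $N$,

$$\nu(\Delta_N)=\sum_f\sum_\alpha f(\alpha)\,\nu(d_\alpha).$$

Next choose polynomial generators $\xi_\alpha$ of $O\otimes R$ dual to the $x_\alpha$. By the Leibniz rule, $\langle x^f,\xi^e\rangle$ is zero if $|e|>|f|$, and equals $f!\,\delta_{ef}$ if $|e|=|f|$. So also

$$\nu(\Delta_N)=\sum_f\nu(f!)=\sum_f\sum_\alpha\sum_{s\ge1}\lfloor f(\alpha)/p^s\rfloor .$$

Put $F(t)=t/(1-t)$. For every $q\ge1$ and every $\alpha$,

$$\sum_f\lfloor f(\alpha)/q\rfloor\, t^{\mathrm{wt}(x^f)}=h(t)\,F(t^{q\,\mathrm{wt}(\alpha)}).$$

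Multiply the two expressions for $\nu(\Delta_N)$ by $t^N$, sum over $N$, and divide by $h(t)$. The result is

$$\sum_\alpha\nu(d_\alpha)F(t^{\mathrm{wt}(\alpha)})=\sum_{s\ge1}\sum_n\beta_nF(t^{p^sn}). \tag{3.4}$$

The Lyndon words with $p^s\mid g(\alpha)$ are the Lyndon words in the letters $a$ with $p^s\mid g_a$. By (2.8) there are $\beta_n$ of them of weight $p^sn$, and none of other weights. So the right side of (3.4) equals $\sum_\alpha\nu(g(\alpha))F(t^{\mathrm{wt}(\alpha)})$. Since $\nu(d_\alpha)\le\nu(g(\alpha))$ for all $\alpha$, equality holds for all $\alpha$.

It remains to find a Newton system over $\mathbf Z$. Let $\bar L$ be the image of $L$ in $QH$. Apply what has been proved to the system (2.9). It shows that $\bar L\otimes\mathbf Z_{(p)}$ has the basis $p^jc_w(p^j)$. So $\bar L_n$ has finite index in $QH_n$. By (2.6), the number of its invariant factors divisible by $p^s$ is the coefficient of $t^n$ in $\gamma(t^{p^s})$. This holds for every $p$.

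By the Smith normal form, $QH$ has a homogeneous basis $(Z_a)$ such that suitable positive multiples $g_aZ_a$ are a basis of $\bar L$. Lift the $Z_a$ to $H$, where they are free generators, and lift the $g_aZ_a$ to primitives $P_a$. Then (2.8) holds. ∎

3.5. *Proof of Theorem A.* In *NSymm*, (1.1) says that $D(Z_n)=P_n$. The definition of $D$ gives $D(uv)=D(u)\triangleleft v$ for $u\in I$. Hence

$$D(Z_{a_1}\cdots Z_{a_m})=P_{a_1}\triangleleft(Z_{a_2}\cdots Z_{a_m}).$$

This is the generating function stated in the Introduction. It shows that $D$ takes primitive values and that (1.3) is the same as (3.1). Now apply Theorem 3.3. ∎

3.6. **Comment**. The primitives constructed in [8] have leading terms $g(\alpha)Z_\alpha$ [8, Corollary 4.12]. So Theorem 3.3 and Proposition 2.2 contain Theorems 4.24, 4.32 and 4.33 of [8].

The good behaviour under Verschiebung is kept as well. Let $\mathbf V_r$ be the Hopf endomorphism $Z_n\mapsto Z_{n/r}$ of *NSymm*. Then $\mathbf V_rD=rD\mathbf V_r$. Hence $\mathbf V_rB_\alpha=rB_{\alpha/r}$ if $r\mid g(\alpha)$, and $\mathbf V_rB_\alpha=0$ otherwise.

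3.7. **Example** (cofreeness cannot be dropped). Let $H\subset NSymm$ be generated by $Z_1,Z_2,Z_3$ and $z=2Z_4$. It is a free Hopf algebra of the form $T(C)$. By Theorem A, the linear terms of its primitives are spanned by $Z_1$, $2Z_2$, $3Z_3$ and $2z$. So for every choice of primitives $P_a$ belonging to the four generators, and every $u\in H$, the coefficient of $Z_2z$ in $P_a\triangleleft u$ is even.

Now consider the primitive $D(Z_2Z_4)-D(Z_1Z_4Z_1)$. It is a polynomial in $Z_1,Z_2,Z_3$ plus

$$[2Z_2-Z_1^2,\,Z_4]-[[Z_1,Z_4],Z_1]=[Z_2,z]+zZ_1^2-Z_1zZ_1 .$$

So it lies in $H$, and its coefficient of $Z_2z$ is 1. Thus the elements $P_a\triangleleft u$ do not even span $\mathrm{Prim}(H)$.

## 4. The homology of the Lie ring of primitives

Let $H$ be free cofree and $R=\mathbf Z_{(p)}$. Let $\Omega$ be the de Rham complex of $O\otimes R$. Let $K=\Lambda L^*\otimes R$ be the Chevalley–Eilenberg cochain complex of $L$.

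4.1. *The action of $H$ on $\Omega$.* The first isomorphism of 2.4 identifies $\Omega$ with $O\otimes K$ as a graded ring. By the usual formula for the exterior derivative on vector fields, $d$ becomes the Chevalley–Eilenberg differential with coefficients in the left $L$-module $O\otimes R$. The right action of $H$ on the factor $O$ commutes with the left action, hence with $d$. It has the following three properties.

(a) For an isobaric curve $c$, the map $\omega\mapsto\sum(\omega\cdot c(n))t^n$ is a morphism of differential graded rings $\Omega\to\Omega[t]$, where $dt=0$.

(b) The action of $nc(n)$ is null-homotopic. Indeed, a primitive acts as a degree zero derivation commuting with $d$. This is a Lie derivative, which is null-homotopic by Cartan's formula. Now use $nc(n)=\sum_k c(n-k)P_k(c)$.

(c) For the generators of Lemma 2.5 there is an exact sequence of complexes of free modules

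$$0\to K\to\Omega\xrightarrow{\ \partial\ }\bigoplus_{w,\ j\ge0}\Omega\to0,\qquad \partial\omega=\big(\omega\cdot c_w(p^j)\big)_{w,j}. \tag{4.2}$$

To see this, dualize $H\otimes R=R\oplus\bigoplus c_w(p^j)(H\otimes R)$ and tensor with $K$. The weights in the summand $(w,j)$ are raised by $p^j\mathrm{wt}(w)$, so that $\partial$ preserves weight.

4.3. *Proof of Theorem C.* We use the complexes $M^{[r]}$, the Bockstein pages $\mathcal E_s(M)$, and their Poincaré series $e_s(M)$, all defined in A.1. By (A.2), what has to be shown is that $e_s(K)=E_q$ for $q=p^s$. The statement on ranks then follows by taking $s$ large in each fixed weight. The statement on $L/pL$ is the case $s=1$.

For $r\ge0$ consider the maps

$$\partial_r:\Omega^{[r]}\to\bigoplus_{w,\ j\ge r}\Omega^{[r]},\qquad \partial'_r:\Omega^{[r]}\to\bigoplus_{w,\ j>r}\Omega^{[r]},$$

with components as in (4.2). Let $K_r$ and $M_r$ be their kernels. By (4.2), $K_0=K$ and $\partial_0$ is surjective.

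Suppose that $\partial_r$ is surjective. Then so is $\partial_r'$. On cohomology modulo $p$, the map $\partial'_r$ induces

$$\mathcal E_{r+1}(\Omega)\to\bigoplus_{w,\ j>r}\mathcal E_{r+1}(\Omega).$$

By Lemma A.4 this is the map $\omega\mapsto(\omega\cdot c_w(p^{j-r-1}))$ on $\Omega/p$, with all weights multiplied by $p^{r+1}$. That is $\partial$ modulo $p$, which is surjective with kernel $K/p$. The long exact cohomology sequence now gives

$$e_1(M_r)=\Phi(y,t^{p^{r+1}}). \tag{4.4}$$

Moreover, by Lemma A.3(ii), $\partial_{r+1}$ is surjective and

$$K_{r+1}=M_r^{[1]}. \tag{4.5}$$

By induction all this holds for every $r$.

Since $\partial_r$ is surjective, its components with $j=r$ give an exact sequence

$$0\to K_r\to M_r\to\bigoplus_w\Omega^{[r]}\to0 .$$

The surjection here is null-homotopic, by (b) and Lemma A.3(i). So $K_r$ is quasi-isomorphic to $M_r\oplus\bigoplus_w\Omega^{[r]}[-1]$. For $r<s$ this gives

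$$e_{s-r}(K_r)=e_{s-r}(M_r)+y\,W(t^{p^r})\,e_s(\Omega).$$

If $r<s-1$, the first term on the right is $e_{s-r-1}(K_{r+1})$, by (4.5). If $r=s-1$, it is $\Phi(y,t^q)$, by (4.4). Adding these equations gives

$$e_s(K)=\Phi(y,t^q)+y\,e_s(\Omega)\sum_{r<s}W(t^{p^r}).$$

By Lemma A.4, $e_s(\Omega)=\Phi(y,t^q)/(1-\gamma(t^q))$. By (2.6), the last sum is $\gamma(t)-\gamma(t^q)$. So $e_s(K)=E_q$. ∎

## 5. Generators and relations for Prim(*NSymm*)

In this section $L=\mathrm{Prim}(NSymm)$.

5.1. *Proof of Theorem B.* By (1.1), the operators belonging to $(P_n)$ are $\delta_n(x)=x\triangleleft Z_n$. They preserve $L$.

Since $L\otimes\mathbf Q$ is free on the $P_n$, there is exactly one Lie morphism $L\otimes\mathbf Q\to\mathfrak g\otimes\mathbf Q$ with $P_n\mapsto\pi_n$. It commutes with the $\delta_n$. By Theorem A and 3.5, $L$ is spanned by the elements $\delta_{a_m}\cdots\delta_{a_2}(P_{a_1})$. Their images lie in $\mathfrak g$, because $(\pi_n)$ is integrable. ∎

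Now fix a prime $p$ and let $R=\mathbf Z_{(p)}$. For $n$ prime to $p$, a possibly empty word $\lambda$, and a Lyndon word $\alpha$, put

$$X_{n,\lambda}=D(Z_nZ_{p\lambda}),\qquad Y_\alpha=B_{p\alpha}.$$

5.2. **Theorem**.

(i) The kernel $\mathfrak n$ of $\mathbf V_p$ on $L\otimes R$ is the free Lie algebra over $R$ on the $X_{n,\lambda}$. The image of $\mathbf V_p$ is $pL\otimes R$.

(ii) $L\otimes R$ is presented by the generators $X_{n,\lambda}$, $Y_\alpha$ and relations of the form

$$[X_{n,\lambda},Y_\alpha]=G_{n,\lambda,\alpha}(X),\qquad [Y_\alpha,Y_{\alpha'}]=p\sum_{\alpha''} m_{\alpha\alpha'}^{\alpha''}Y_{\alpha''}+G_{\alpha,\alpha'}(X)\quad(\alpha<\alpha').$$

Here the $m_{\alpha\alpha'}^{\alpha''}$ are the structure constants of the basis $(B_\alpha)$, and the $G$'s are uniquely determined Lie polynomials.

(iii) No homogeneous presentation of $L\otimes R$ has fewer generators, or fewer relations, in any weight.

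Proof. (i) By 3.6, $\mathbf V_pY_\alpha=pB_\alpha$, and the $B_\alpha$ with $p\nmid g(\alpha)$ are a basis of $\mathfrak n$. Also $X_{n,\lambda}\in\mathfrak n$.

In the free Lie algebra over $R$ on all the $Z_n$, let $J$ be the ideal generated by the $Z_n$ with $p\nmid n$. Lazard's elimination theorem [14, Chapter 0] says that $J$ is free on the brackets

$$[\cdots[Z_n,Z_{pl_1}],\dots,Z_{pl_k}],\qquad p\nmid n,\quad k\ge0 .$$

Up to the unit $n$, these are the components of least length of the $X_{n,\lambda}$. So the $X_{n,\lambda}$ satisfy no nontrivial Lie relation.

By Lemma 3.2, the component of least length of a homogeneous element of $\mathfrak n$ lies in $J$. It can therefore be removed by subtracting a Lie polynomial in the $X$'s. Length is bounded in each weight, so repeating this step shows that the $X$'s generate $\mathfrak n$.

(ii) Both $[X_{n,\lambda},Y_\alpha]$ and $[Y_\alpha,Y_{\alpha'}]-p\sum m_{\alpha\alpha'}^{\alpha''}Y_{\alpha''}$ are killed by $\mathbf V_p$. By (i) this defines the $G$'s. The Lie algebra with the stated presentation is spanned by the $Y$'s and the Lie polynomials in the $X$'s. By (i) it maps bijectively onto $\mathfrak n\oplus\bigoplus RY_\alpha=L\otimes R$.

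(iii) A presentation reduces to one of $L/pL$. In each weight it therefore has at least $\dim\mathrm H_1(L/pL)$ generators and, by Hopf's formula, at least $\dim\mathrm H_2(L/pL)$ relations.

The $X$'s are counted by $(\gamma(t)-\gamma(t^p))/(1-\gamma(t^p))$, and the $Y$'s by $\sum\beta_nt^{pn}$. So the generators and the relations in (ii) are counted by the coefficients of $y$ and $y^2$ in $E_p(y,t)$. By Theorem C they attain the lower bounds. ∎

5.3. **Comment**. The proof computes each polynomial $G$ in finitely many steps. It does not give a closed formula for them, nor a single minimal presentation over $\mathbf Z$.

## 6. The strong Ditters conjecture

The words form the basis of *QSymm* dual to the $Z_\alpha$. Their product is the overlapping shuffle: the sum of all shuffles of the two words, in which a letter of one word may also be added to a letter of the other. All letters below are single digits, so commas are omitted.

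6.1. *Proof of Theorem D.* Put

$$S=2[21313]+4[21133]+2[2143]+2[2116],$$
$$T=[3313]+2[3133]+[343]+[316].$$

The following eight products are written out in full. Every word inside braces is an elementary Lyndon word.

$$\begin{aligned}
\rho_1=[113][113]&=2[113113]+S+[226]\\
&\quad+\{6[111313]+12[111133]+2[12313]+4[12133]+4[11233]+2[11413]\\
&\qquad+6[11143]+6[11116]+2[2233]+2[1243]+2[1216]+2[1126]\},\\
\rho_2=[13][213]&=[13213]+S+T+[1513]+[226]\\
&\quad+\{[12313]+2[12133]+2[2233]+[1243]+[1216]\},\\
\rho_3=[13][33]&=T+2[433]+[46]+\{3[1333]+[136]+[163]\},\\
\rho_4=[13][15]&=[1513]+[28]\\
&\quad+\{[1315]+2[1135]+2[1153]+[235]+[253]+[163]+[145]+2[118]\},\\
\rho_5=[13][132]&=[13213]+[13123]+2[2332]+[2323]+[262]\\
&\quad+\{2[13132]+4[11332]+2[11323]+2[1432]+[1423]+2[1162]\\
&\qquad+[1333]+2[1135]+[1315]+[235]+[145]\},\\
\rho_6=[13][123]&=[13123]+[2323]+[226]\\
&\quad+\{2[11323]+4[11233]+2[12133]+[12313]+2[2233]+[1423]+2[1333]\\
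&\qquad+2[1153]+[1243]+2[1126]+[1216]+[253]+[136]\},\\
\rho_7=[2][26]&=[262]+2[226]+[46]+[28],\\
\rho_8=[2][233]&=[2332]+[2323]+[433]+\{2[2233]+[253]+[235]\}.
\end{aligned}$$

Modulo integral combinations of elementary Lyndon words, it follows that

$$\rho_1-\rho_2+\rho_3+\rho_4+\rho_5-\rho_6-\rho_7-2\rho_8\equiv2[113113]-2[2323]-3[226]. \tag{6.2}$$

The left side is decomposable. The words $[113113]$ and $[2323]$ are the concatenation squares of the elementary Lyndon words $[113]$ and $[23]$. So, modulo 3, (6.2) is a nontrivial linear relation between the proposed generators in $Q(QSymm)_{10}\otimes\mathbf F_3$.

This space has dimension $\beta_{10}$. That is also the number of proposed generators of weight 10, because the $r$-th concatenation power of an elementary Lyndon word $\alpha$ corresponds bijectively to the Lyndon word $r\alpha$. Being dependent, they do not span. ∎

## Appendix

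A.1. *Bockstein pages.* Complexes are cochain complexes of free modules over $R=\mathbf Z_{(p)}$, graded by weight and of finite total rank in each weight. For such a complex put

$$M^{[r]}=\{x\in M: dx\in p^rM\},\qquad\text{with differential } p^{-r}d .$$

Then $(M^{[r]})^{[1]}=M^{[r+1]}$. The $s$-th page of the Bockstein spectral sequence is $\mathcal E_s(M)=\mathrm H(M^{[s-1]}/p)$. Its classes are represented by the elements of $M^{[s]}$. The map $p^{-s}d$ induces a differential on it, with cohomology $\mathcal E_{s+1}(M)$. Let $e_s(M)$ be the Poincaré series of $\mathcal E_s(M)$, with $y$ recording degree and $t$ recording weight.

The complex $M$ is a direct sum of pieces $R$ and $R\xrightarrow{p^e}R$. Passing to $M^{[r]}$ replaces $e$ by $\max(e-r,0)$. So $e_s(M)$ depends only on the cohomology of $M$. A piece of the second kind in degrees $i,i+1$ gives a summand $R/p^e$ in the $i$-th homology group $\mathrm H_i$ of the dual complex. Hence

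$$e_s(M)=\sum_{i,N}\Big(\mathrm{rank}(\mathrm H_i)_N+(1+y)\,\#\{\text{summands }R/p^e\text{ of }(\mathrm H_i)_N\text{ with }e\ge s\}\Big)y^it^N. \tag{A.2}$$

A.3. **Lemma**.

(i) Let $f$ be a chain endomorphism of $M$. If $p^rf$ is null-homotopic, then $f$ is null-homotopic on $M^{[r]}$.

(ii) Let $0\to M_1\to M_2\to M_3\to0$ be exact, with $\mathrm H(M_2/p)\to\mathrm H(M_3/p)$ surjective. Then $0\to M_1^{[1]}\to M_2^{[1]}\to M_3^{[1]}\to0$ is exact.

Proof. (i) Write $p^rf=dk+kd$. This equation shows that $k$ preserves $M^{[r]}$. Now divide it by $p^r$.

(ii) Since $M_3$ is torsion free, $M_1^{[1]}=M_1\cap M_2^{[1]}$. Let $x\in M_3^{[1]}$. By hypothesis, $x$ differs from the image of an element of $M_2^{[1]}$ by some $du+pv$. Lift $u$ and $v$ to $\tilde u,\tilde v\in M_2$. Then $d\tilde u+p\tilde v\in M_2^{[1]}$, so $x$ is in the image of $M_2^{[1]}$. ∎

A.4. **Lemma**. Let $\Omega$ be as in Section 4 and $q=p^s$. There is a ring isomorphism $\kappa_s:\Omega/p\to\mathcal E_s(\Omega)$ with

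$$\kappa_s(\varphi)=\varphi^q,\qquad\kappa_s(d\varphi)=\varphi^{q-1}d\varphi\qquad(\varphi\in O).$$

It preserves degrees and multiplies weights by $q$. For every isobaric curve $c$,

$$\kappa_s(\omega)\cdot c(n)=\kappa_s\big(\omega\cdot c(n/q)\big). \tag{A.5}$$

Proof. For $s=1$ the existence and bijectivity of $\kappa_1$ is Cartier's theorem [10, Theorem 7.2]. It applies because each weight involves only finitely many polynomial generators.

Extend $\kappa_1$ to $(\Omega/p)[t]\to\mathcal E_1(\Omega)[t]$ by $t\mapsto t^p$. The two defining formulas remain valid for $\varphi\in O[t]$. Indeed, they hold for the elements $\varphi t^n$, and their right sides are additive modulo $p$ and exact forms. Let $\theta$ be the morphism of 4.1(a). Then $\theta\kappa_1=\kappa_1\theta$ on the ring generators $\varphi$ and $d\varphi$, hence everywhere. Comparing coefficients of $t^n$ gives (A.5) for $s=1$.

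Suppose that the lemma holds for $s$. The differential $p^{-s}d$ of $\mathcal E_s(\Omega)$ is a derivation. It sends $\varphi^q$ to $\varphi^{q-1}d\varphi$, and the latter to zero. So $\kappa_s$ is an isomorphism of complexes, and it induces an isomorphism $\mathrm H(\Omega/p)\to\mathcal E_{s+1}(\Omega)$. Let $\kappa_{s+1}$ be $\kappa_1$ followed by this isomorphism. The two formulas and (A.5) for $s+1$ follow from those for $1$ and $s$. ∎
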